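\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}{Remark}
\newtheorem*{Notation}{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rS}{\mathrm{S}}
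\newcommand{\rR}{\mathrm{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mink}{\operatorname{min}_k}

\title{A short proof of the lifting theorem for positroid categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riordan showed that Leclerc's category $\cC_{v,w}$ for an open positroid variety
lifts to a Frobenius, stably 2-CY subcategory $\rR(v,w)$ of the Grassmannian
cluster category $\CM(C)$. We give a short proof of this theorem. Objects and
extensions are lifted by taking preimages under a single quotient map of a rank
one module, and the labels attached to the projective-injective objects come from
the second isomorphism theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The homogeneous coordinate ring of $\Gr(k,n)$ is a cluster algebra, by a theorem
of Scott \cite{Scott}. Its categorification by Jensen, King, and Su \cite{JKS} is
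the category $\CM(C)$ of Cohen--Macaulay modules over an order $C$. For the open
positroid varieties in $\Gr(k,n)$ there are categories of a different kind.
Leclerc \cite{Lec}, extending \cite{BIRS,GLS}, attached to each pair $v\le w$ of
permutations a Frobenius category $\cC_{v,w}$ of modules over a preprojective
algebra. The positroid case is the one where $v$ is the longest element of its
coset $(S_k\times S_{n-k})v$. In this case Riordan \cite{Rio} lifted $\cC_{v,w}$
to $\CM(C)$. We recall his construction.

Fix such a pair $v\le w$, put $I=v^{-1}[k]$, and let $M_I\in\CM(C)$ be the rank
one module with label $I$. For a $C$-module $M$ let $\eta M$ be the sum of the
images of all maps $M_I\to M$, and let $\pi_IM=M/\eta M$. For $0\le i\le n-1$ the
formula
\begin{equation}\label{labels}
\one_{L_i}=\one_I+\one_{\mink w^{-1}[i]}-\one_{\mink v^{-1}[i]}
\end{equation}
defines a $k$-subset $L_i\subseteq[n]$, as we shall check in Proposition
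\ref{prop:labels}. Put $M_{v,w}=\bigoplus_iM_{L_i}$ and choose a universal
extension
\begin{equation}\label{universal}
0\to M_I^{d}\to D_{v,w}\to M_{v,w}\to0,\qquad \Ext^1_C(D_{v,w},M_I)=0.
\end{equation}
Let $B_{v,w}$ be the basic module with $\add B_{v,w}=\add D_{v,w}$, and set
\[
\rR(v,w)=\{M\in\CM(C): M\in\Fac B_{v,w},\ \Ext^1_C(M_I,M)=0\}.
\]
The purpose of this paper is to reprove the main result of \cite{Rio}.

\begin{theorem}[Theorem \ref{main}]
The category $\rR(v,w)$ is extension closed in $\CM(C)$, Frobenius and stably
2-CY, with projective-injective objects $\add B_{v,w}$. The functor $\pi_I$ maps
it onto $\cC_{v,w}$, and induces an equivalence
$\rR(v,w)/\langle M_I\rangle\cong\cC_{v,w}$ and a triangle equivalence
\[
\underline{\rR(v,w)}\cong\underline{\cC_{v,w}}.
\]
\end{theorem}

We also recover the Schubert case (Corollary \ref{schubert}) and the description
of the coordinate ring by cluster characters (Corollary \ref{ring}). The
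remaining results of \cite{Rio} are not treated here.

The proof in \cite{Rio} starts with the case $w=w_0$. There the
projective-injective objects are lifted by pushouts along torsion submodules and
matched with a Grassmann necklace. The Frobenius property is then obtained by
identifying the lift with a category of Gorenstein projective modules from
\cite{JKS3}. A second pushout construction produces the $L_i$ for general $w$.

We use none of these steps. Instead we work with one exact sequence
\[
0\to M_I\to J\to V\to0,
\]
where $J$ is projective-injective of rank one. A module $X\in\cC_{v,w}$ is lifted
by embedding it in $V^r$, using generators of $\Hom(X,V)$, and taking its preimage
in $J^r$. Since $V$ is injective in Leclerc's category $\cC^v$, the same recipe
lifts short exact sequences with prescribed end terms. So $\pi_I$ is bijective on
$\Ext^1$, and the Frobenius structure transfers for all $w$ at once, before any
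projective object has been described. The modules $M_{L_i}$ turn out to be sums
of two lattices.

Several ingredients have appeared before. For $I=[k]$ and $w=w_0$ the theorem is
due to Jensen, King, and Su \cite[\S4]{JKS}, and Demonet and Iyama \cite{DI}
extended that case to other orders. Lifting by pullback occurs in \cite{DI,JS}
and in \cite[\S3, \S11]{Rio}. Our Lemmas \ref{sandwich} and \ref{exact} are
versions of lemmas in \cite[\S3]{Rio}. The argument for Proposition
\ref{key}(a) is that of Dlab and Ringel \cite{DR}; it is also used in \cite{Rio},
and \cite[Theorem 4.1]{DI} is an abstract form of it. The description of
Leclerc's modules by skew shapes in Lemma \ref{skew} is known \cite{SSBW,SSB}. We
prove all of these statements below. The simplification comes from Proposition
\ref{prop:labels}, Lemma \ref{generators} and the direct proof of Proposition
\ref{key}(b).

\begin{Notation}~
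\begin{itemize}
\item $0<k<n$, $[i]=\{1,\dots,i\}$ and $Z=\CC[[t]]$. Modules are finitely generated.
\item For $A\subseteq[n]$, $\one_A\in\mathbb Z^n$ is its indicator vector, and
$\mink A$ consists of its $\min(k,|A|)$ smallest elements.
\item $\Sub X$ and $\Fac X$ consist of the submodules and the quotients of the
modules $X^r$. The ideal of maps factoring through $\add X$ is $\langle X\rangle$.
\item $s_j=(j,\,j+1)\in S_n$, $w_0$ is the longest element, and $\le$ is the
Bruhat order.
\end{itemize}
\end{Notation}

\section{Cohen--Macaulay modules and Leclerc's categories}

This section lists the results on which the main theorem depends.

Take the cyclic quiver with vertices $\mathbb Z/n$ and arrows
$x_j\colon j-1\to j$ and $y_j\colon j\to j-1$. The algebra $C$ is its completed
path algebra modulo $xy=yx$ and $x^k=y^{n-k}$. It is a $Z$-algebra with $t=xy$,
and $\CM(C)$ is the category of $C$-modules that are free over $Z$. For
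$M\in\CM(C)$ the $Z$-modules $e_jM$ all have the same rank, denoted $\rk M$. We
write $e=e_0=e_n$.

For a $k$-subset $A$, the module $M_A$ has $Z$ at each vertex. The pair
$(x_j,y_j)$ acts by $(1,t)$ if $j\in A$ and by $(t,1)$ if not. Put
\[
J=M_{w_0[k]}\cong Ce_{n-k}\cong\Hom_Z(eC,Z),
\]
where the last isomorphism is \cite[Lemma 3.6]{JKS}. We use three facts.
\begin{itemize}
\item[(C1)] For $M\in\CM(C)$, restriction to the vertex $n$ is an isomorphism
$\Hom_C(M,J)\to\Hom_Z(eM,eJ)$, and $\Ext^1_C(M,J)=0$. This is adjunction.
\item[(C2)] $\Ext^1_C(M_A,M_A)=0$ \cite[Proposition 5.6]{JKS}.
\item[(C3)] For $M,M'\in\CM(C)$, $\Ext^1_C(M,M')=0$ if and only if
$\Ext^1_C(M',M)=0$. Indeed $\CM(C)$ is stably 2-CY, by
\cite[Corollary 4.6]{JKS} and \cite{GLS}. See also Remark \ref{rem:sym}.
\end{itemize}

Let $\Pi$ be the preprojective algebra on the vertices $1,\dots,n-1$. A
$C$-module $X$ with $eX=0$ is a $\Pi$-module, and its submodules, quotients and
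maps to other such modules are the same over either algebra. Let $S_j$ be the
simple $\Pi$-module at $j$ and $Q_j$ its injective envelope. The functors $\cE_j$
and $\cE_j^\dagger$ remove the $S_j$-isotypic part of the top and of the socle,
respectively. Composing them along a reduced word for $u\in S_n$ gives
well-defined functors $\cE_u$ and $\cE_u^\dagger$ \cite[Proposition 5.1]{GLS}.
Leclerc's categories are
\[
\cC_w=\Fac\Big(\bigoplus_i\cE_{w^{-1}w_0}Q_i\Big),\qquad
\cC^v=\Sub\Big(\bigoplus_i\cE^\dagger_{v^{-1}}Q_i\Big),\qquad
\cC_{v,w}=\cC^v\cap\cC_w.
\]
Since $\Pi$ is selfinjective, $\cC_{v,w_0}=\cC^v$.

\begin{Theorem}[{\cite[\S3, especially 3.14 and 3.15]{Lec}}]\label{leclerc}
For $v\le w$, the category $\cC_{v,w}$ is extension closed in $\md\Pi$, Frobenius
and stably 2-CY. Its projective-injective objects are
$\add(Y_1\oplus\dots\oplus Y_{n-1})$, where
$Y_i=\cE^\dagger_{v^{-1}}\cE_{w^{-1}w_0}Q_i$.
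\end{Theorem}

From now on $v$, $w$ and $I$ are as in the introduction. The condition on $v$ says
that $v^{-1}$ is decreasing on $[k]$ and on $[n]\setminus[k]$. We abbreviate
$P=M_I$ and $\pi=\pi_I$, and put $Y_0=0$.

\section{Lifting projective-injective objects: sums of lattices}

For $A\subseteq[n]$ and $0\le j\le n$ let $h_A(j)=|A\cap[j]|$. Define a
representation $\Lambda_A$ of the doubled line with vertices $0,\dots,n$ by
placing
\[
t^{h_A(j)}Z\subset\CC((t))
\]
at the vertex $j$, with $x$ acting by $t$ and $y$ by inclusion. Sums and
intersections of such lattices correspond to minima and maxima of exponents. If
$|A|=k$, identifying the two ends by $t^k$ turns $\Lambda_A$ into $M_A$.

For $|A|=|A'|$ write $A\le A'$ if $h_A\ge h_{A'}$, that is, if
$\Lambda_A\subseteq\Lambda_{A'}$. The quotient then vanishes at both ends and is
a $\Pi$-module. For $k$-subsets it equals $M_{A'}/M_A$. In this notation the usual
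rectangular picture of $Q_i$ reads $Q_i=\Lambda_{w_0[i]}/\Lambda_{[i]}$. Recall
that $u\le u'$ implies $u[i]\le u'[i]$ \cite[Chapter 2]{BB}.

\begin{Lemma}\label{skew}
$Y_i\cong\Lambda_{w^{-1}[i]}/\Lambda_{v^{-1}[i]}$.
\end{Lemma}

\begin{proof}
In $\Lambda_{A'}$, the images of the two arrows into $j$ span $t^aZ$, where
$a=\min(h_{A'}(j-1)+1,\,h_{A'}(j+1))$. This is $h_{s_jA'}(j)$ if $s_jA'\le A'$.
The elements of $\CC((t))$ that both arrows out of $j$ send into $\Lambda_A$ form
$t^bZ$, where $b=\max(h_A(j-1),\,h_A(j+1)-1)$. This is $h_{s_jA}(j)$ if
$A\le s_jA$. Hence
\begin{align*}
\cE_j(\Lambda_{A'}/\Lambda_A)&=\Lambda_{s_jA'}/\Lambda_A
&&\text{if }A\le s_jA'\le A',\\
\cE^\dagger_j(\Lambda_{A'}/\Lambda_A)&=\Lambda_{A'}/\Lambda_{s_jA}
&&\text{if }A\le s_jA\le A'.
\end{align*}
By induction on the length of $u$, the first formula gives
$\cE_uQ_i=\Lambda_{uw_0[i]}/\Lambda_{[i]}$; take $u=w^{-1}w_0$. The second then
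gives
$\cE^\dagger_u(\Lambda_{w^{-1}[i]}/\Lambda_{[i]})=\Lambda_{w^{-1}[i]}/\Lambda_{u[i]}$
for all $u\le w^{-1}$; take $u=v^{-1}$.
\end{proof}

\begin{Proposition}\label{prop:labels}
Formula \eqref{labels} defines a $k$-subset $L_i\ge I$, and $M_{L_i}/P\cong Y_i$.
\end{Proposition}

\begin{proof}
Let $g=h_{v^{-1}[i]}$, $h=h_{w^{-1}[i]}$ and $m=\max(k-i,0)$. If $i\le k$, then
$v^{-1}[i]$ consists of the $i$ largest elements of $I$, so
$g(j)=\max(h_I(j)-m,\,0)$. If $i\ge k$, it consists of $I$ and the $i-k$ largest
elements outside $I$, so $g(j)=\max(h_I(j),\,i+j-n)$. Since
$g(j)\ge h(j)\ge\max(0,i+j-n)$, in both cases
\begin{equation}\label{max}
g=\max(h,\,h_I-m).
\end{equation}
The function $\min(h+m,h_I)$ rises from $0$ to $k$ in steps of $0$ or $1$, so it
is $h_L$ for a $k$-subset $L\ge I$. Thus
\[
t^m\Lambda_{w^{-1}[i]}\cap\Lambda_I=t^m\Lambda_{v^{-1}[i]},\qquad
t^m\Lambda_{w^{-1}[i]}+\Lambda_I=\Lambda_L.
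\]
The second isomorphism theorem and Lemma \ref{skew} give
$Y_i\cong\Lambda_L/\Lambda_I=M_L/P$.

By \eqref{max} we have $h_I-h_L=g-h$, and $g(j)\le k$ whenever $g(j)\ne h(j)$.
Therefore $h_I-h_L=\min(g,k)-\min(h,k)$. Taking successive differences gives
\eqref{labels} with $L_i=L$.
\end{proof}

Every $k$-subset $A$ satisfies $A\le w_0[k]$, so $M_A\subseteq J$, with equality
at the vertex $n$. Define $V$ by
\begin{equation}\label{basic}
0\to P\to J\to V\to0.
\end{equation}

\begin{Corollary}\label{V}
We have $\cC^v=\Sub V$. For $X\in\cC^v$, both $\Ext^1_\Pi(X,V)$ and
$\Hom_C(P,X)$ vanish.
\end{Corollary}

\begin{proof}
Apply the above with $w=w_0$. Lemma \ref{skew} gives
$V\cong\cE^\dagger_{v^{-1}}Q_k$, and Proposition \ref{prop:labels} embeds every
$\cE^\dagger_{v^{-1}}Q_i$ in $V$. So $\cC^v=\Sub V$, and $V$ is injective in this
category by Theorem \ref{leclerc}. By (C1), $\Hom_C(P,J)$ is generated over $Z$ by
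the inclusion. Hence $\Hom_C(P,V)$ embeds in $\Ext^1_C(P,P)$, which is zero by
(C2).
\end{proof}

\section{Lifting objects and extensions: the Schubert case}

Following \cite{Rio}, let $\rF=\rF(I,n)$ consist of those $M\in\CM(C)$ that admit
an embedding $P^r\to M$ which is onto at the vertex $n$. Let
\[
\rS=\rS(I,n)=\{M\in\rF:\Ext^1_C(M,P)=0\}.
\]
By (C2), $P\in\rS$. By (C3), also $\Ext^1_C(P,M)=0$ for $M\in\rS$. For a submodule
$X\subseteq V^r$, denote its preimage in $J^r$ by $\widehat X$.

\begin{Lemma}\label{sandwich}
Each $\widehat X$ lies in $\rF$, with $\eta\widehat X=P^r$ and
$\pi\widehat X=X$. Conversely, if $M\in\CM(C)$ and some map $P^s\to M$ is onto at
the vertex $n$, then $M$ is isomorphic to some $\widehat X$. In particular
$\pi\rF\subseteq\cC^v$, and a Cohen--Macaulay quotient of a module in $\rF$ is in
$\rF$.
\end{Lemma}

\begin{proof}
The first statement holds because $eX=0$ and $\Hom_C(P,X)=0$. For the converse,
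note that a generating set of the free $Z$-module $eM$ contains a basis.
Discarding copies of $P$, we get $f\colon P^r\to M$ with $ef$ bijective. By (C1)
there is $g\colon M\to J^r$ with $eg=(ef)^{-1}$, and $gf$ is the inclusion. The
kernel of $g$ is Cohen--Macaulay of rank zero, so it vanishes. Thus $g$
identifies $M$ with a module between $P^r$ and $J^r$.
\end{proof}

\begin{Lemma}\label{generators}
The preimage of $X\subseteq V^r$ lies in $\rS$ if and only if the $r$ coordinate
maps $X\to V$ generate $\Hom(X,V)$ over $Z$. Consequently every $X\in\cC^v$ is
isomorphic to $\pi M$ for some $M\in\rS$.
\end{Lemma}

\begin{proof}
From \eqref{basic} and (C1) we get an exact sequence
\[
\Hom_C(\widehat X,J)\to\Hom_C(\widehat X,V)\to\Ext^1_C(\widehat X,P)\to0.
\]
By (C1) the first term is free on the $r$ coordinate maps. The second term is
$\Hom(X,V)$, since $\Hom_C(P,V)=0$. This proves the criterion. If
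$X\in\cC^v=\Sub V$, then any generators $f_1,\dots,f_r$ of $\Hom(X,V)$ have no
common kernel. So they embed $X$ in $V^r$, and we take $M=\widehat X$.
\end{proof}

\begin{Lemma}\label{exact}
Let $0\to M'\to M\to M''\to0$ be exact, with $M'\in\rS$ and $M''\in\rF$. Then
$M\in\rF$, and $0\to\pi M'\to\pi M\to\pi M''\to0$ is exact. In particular $\rS$ is
extension closed and $\pi$ is exact on it.
\end{Lemma}

\begin{proof}
Write $\eta M'=P^r$ and $\eta M''=P^s$. As $\Ext^1_C(P,M')=0$, the inclusion
$P^s\to M''$ lifts to $M$. Together with $P^r\to M'$ this gives
$f\colon P^r\oplus P^s\to M$. By the snake lemma, $f$ is injective and
\[
0\to\pi M'\to\coker f\to\pi M''\to0
\]
is exact. The outer terms vanish at the vertex $n$ and receive no nonzero map
from $P$, so the same holds for $\coker f$. Hence $M\in\rF$ and
$\coker f=\pi M$.
\end{proof}

\begin{Proposition}\label{key}
Let $M',M''\in\rS$.
\begin{itemize}
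\item[(a)] The map $\Hom_C(M',M'')\to\Hom_\Pi(\pi M',\pi M'')$ is onto. Its kernel
consists of the maps factoring through $\eta M''$, and equals
$\langle P\rangle(M',M'')$.
\item[(b)] The natural map $\Ext^1_C(M'',M')\to\Ext^1_\Pi(\pi M'',\pi M')$ is
bijective.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Apply $\Hom_C(M',-)$ to $0\to\eta M''\to M''\to\pi M''\to0$. Here
$\eta M''\in\add P$, so $\Ext^1_C(M',\eta M'')=0$. Also
$\Hom_C(M',\pi M'')=\Hom_\Pi(\pi M',\pi M'')$ by Corollary \ref{V}. Finally,
$\pi P=0$.

(b) The map is defined by Lemma \ref{exact}. Suppose that
$0\to M'\to M\xrightarrow{p}M''\to0$ splits after applying $\pi$. By (a) there is
$g\colon M''\to M$ such that $1-pg$ factors through $\eta M''$. The inclusion of
$\eta M''$ lifts through $p$, as $\Ext^1_C(P,M')=0$. So $1-pg=pg'$ for some $g'$,
and $g+g'$ splits $p$. This proves injectivity.

For surjectivity, write $M'=\widehat{X'}$ and $M''=\widehat{X''}$, with
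$X'\subseteq V^r$ and $X''\subseteq V^s$. Take an extension
$0\to X'\to X\to X''\to0$ of $\Pi$-modules. Since $\Ext^1_\Pi(X'',V)=0$, the
inclusion $X'\to V^r$ extends to $X$. Together with $X\to X''\subseteq V^s$, this
embeds the extension in the split sequence $0\to V^r\to V^{r+s}\to V^s\to0$. Its
preimage in $0\to J^r\to J^{r+s}\to J^s\to0$ is an exact sequence
\[
0\to M'\to\widehat X\to M''\to0,
\]
and applying $\pi$ returns the given extension.
\end{proof}

\begin{Remark}\label{rem:sym}
We use (C3) only when one of the two modules is $P$. If $I=[k]$, then $P=Ce$ is
projective-injective, so this instance of (C3) is trivial, and $\rS=\CM(C)$.
Proposition \ref{key}(b) then deduces all of (C3) from the symmetry of
$\Ext^1_\Pi$. Thus our argument reproves the equivalence of \cite[\S4]{JKS} and
does not depend on it.
\end{Remark}

\section{Lifting the Frobenius structure: the positroid case}

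\begin{Theorem}\label{main}
Let $v$ be the longest element of $(S_k\times S_{n-k})v$ and let $w\ge v$. Then
\[
\rR(v,w)=\{M\in\rS(I,n):\pi_IM\in\cC_{v,w}\}.
\]
This category is extension closed in $\CM(C)$, Frobenius and stably 2-CY, with
projective-injective objects $\add B_{v,w}$. The functor
$\pi_I\colon\rR(v,w)\to\cC_{v,w}$ is exact and essentially surjective. It induces
an equivalence $\rR(v,w)/\langle M_I\rangle\cong\cC_{v,w}$ and a triangle
equivalence $\underline{\rR(v,w)}\cong\underline{\cC_{v,w}}$.
\end{Theorem}

\begin{proof}
Let $\cR=\{M\in\rS:\pi M\in\cC_{v,w}\}$ and $B=B_{v,w}$. We prove the assertions
for $\cR$, and then show that $\cR=\rR(v,w)$.

The category $\cR$ is closed under summands. By Lemma \ref{exact} and Theorem
\ref{leclerc} it is extension closed, and $\pi$ is exact on it. Lemma
\ref{generators} and Proposition \ref{key}(a) give
$\cR/\langle P\rangle\cong\cC_{v,w}$.

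\emph{The Frobenius property.} By Proposition \ref{key}(b), $M$ is projective
(respectively injective) in $\cR$ exactly when $\pi M$ is so in $\cC_{v,w}$.
Hence projectives and injectives coincide. Given $M''\in\cR$, take an exact
sequence $0\to X'\to Y\to\pi M''\to0$ in $\cC_{v,w}$ with $Y$ projective. Lift
$X'$ to $M'\in\cR$, and lift the sequence to $0\to M'\to M\to M''\to0$ by
Proposition \ref{key}(b). Since $\pi M\cong Y$, the module $M$ is projective in
$\cR$. So there are enough projectives. Starting from $0\to\pi M'\to Y\to X''\to0$
gives enough injectives in the same way. The natural isomorphism of Proposition
\ref{key}(b) also transfers the stably 2-CY property.

\emph{The module $B$.} By Proposition \ref{prop:labels}, $M_{L_i}$ is the preimage
of a copy of $Y_i$ in $V$. Thus $M_{v,w}\in\rF$ and
$\pi M_{v,w}\cong\bigoplus_iY_i$. Lemma \ref{exact}, applied to
\eqref{universal}, gives $D_{v,w}\in\rS$ and $\pi D_{v,w}\cong\bigoplus_iY_i$. So
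$B$ is projective-injective in $\cR$, and $\add\pi B$ is the class of all
projective-injectives in $\cC_{v,w}$. Since $L_0=I$ and $P$ is rigid, the split
inclusion $P\to M_{v,w}$ lifts to $D_{v,w}$. Hence $P\in\add B$.

\emph{The stable categories.} Let $f$ be a map in $\cR$ such that $\pi f$ factors
through some $\pi B^a$. Lift both factors by Proposition \ref{key}(a). Their
composite differs from $f$ by a map in $\langle P\rangle$, so
$f\in\langle B\rangle$. Taking $f$ to be an identity map shows that every
projective of $\cR$ is in $\add B$. It also follows that the functor
$\underline{\cR}\to\underline{\cC_{v,w}}$ is faithful, and we already know it is
full and essentially surjective. It is a triangle functor because $\pi$ is exact
and preserves projective-injectives \cite[I.2.8]{Hap}.

\emph{The equality $\cR=\rR(v,w)$.} Since $\cR$ has enough projectives,
$\cR\subseteq\Fac B$, and so $\cR\subseteq\rR(v,w)$ by (C3). Conversely, let
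$M\in\rR(v,w)$. Then $M\in\rF$ and $\pi M\in\cC^v$ by Lemma \ref{sandwich}, and
$M\in\rS$ by (C3). Moreover $\pi M\in\Fac\pi B\subseteq\cC_w$. Hence $M\in\cR$.
\end{proof}

\begin{Corollary}\label{schubert}
The category $\rS(I,n)$ is Frobenius and stably 2-CY. The functor $\pi_I$ induces
an equivalence $\rS(I,n)/\langle M_I\rangle\cong\cC^v$ and a triangle equivalence
of the stable categories.
\end{Corollary}

\begin{proof}
Take $w=w_0$ in Theorem \ref{main}.
\end{proof}

Rotating the quiver gives the same statement with any other vertex in place of
$n$.

\begin{Example}
Lemma \ref{generators} shows that the least rank of a lift of $X$ to $\rS$ is the
least number of generators of the $Z$-module $\Hom(X,V)$. Let $(k,n)=(3,7)$,
$I=124$ and $X=M_{357}/M_{124}$. Then $tX=S_2\oplus S_4$. The space $\Hom(X,V)$
has a basis consisting of the inclusion $\iota$ and the two components
$\alpha_2,\alpha_4$ of $t\iota$. It needs two generators, for instance $\iota$
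and $\alpha_2$. So $M_{357}\notin\rS$ and the smallest lift of $X$ has rank two,
in agreement with the example in \cite[\S7]{Rio}.
\end{Example}

\section{Cluster characters and coordinate rings}

For completeness we deduce the geometric consequence, by the same argument as in
\cite[\S10]{Rio}. Let $C^I\subseteq\Gr(k,n)$ be the opposite Schubert cell of $I$,
and let $C_{v,w}\subseteq C^I$ be the open positroid variety. Projection to the
Grassmannian identifies these with the opposite Schubert cell of $v$ and the open
Richardson variety of $(v,w)$ in the flag variety \cite[\S1.2]{Lec}. A tilde
denotes the preimage in the punctured Pl\"ucker cone. The Pl\"ucker coordinate
$\Delta_I$ has no zeros on $C^I$, so
\[
\CC[\widetilde{C^I}]=\CC[C^I][\Delta_I^{\pm1}],\qquad
\CC[\widetilde{C_{v,w}}]=\CC[C_{v,w}][\Delta_I^{\pm1}].
\]

We need two further results. First, the map $\varphi$ of Geiss, Leclerc, and
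Schr\"oer is a cluster character on $\md\Pi$ \cite{GLSmult}. This means that
$\varphi_{X\oplus X'}=\varphi_X\varphi_{X'}$, and that
$\varphi_X\varphi_{X'}=\varphi_E+\varphi_{E'}$ when $\dim\Ext^1(X,X')=1$ and
$E,E'$ are the middle terms of non-split extensions in the two directions.
Second, by \cite[\S4, especially Theorem 4.5]{Lec}, the $\varphi_X$ with
$X\in\cC^v$ span a copy of $\CC[C^I]$. Those with $X\in\cC_{v,w}$ span a
subalgebra $\mathcal S_{v,w}$, whose localisation at the characters of the
projective objects is $\CC[C_{v,w}]$.

For $M\in\rS$ put
\[
\sigma_M=\Delta_I^{\rk M}\,\varphi_{\pi M}\in\CC[\widetilde{C^I}],
\]
and let $\mathcal A_{v,w}$ be the algebra generated by the $\sigma_M$ with
$M\in\rR(v,w)$.

\begin{Corollary}\label{ring}
The map $\sigma$ is a cluster character. The localisation of $\mathcal A_{v,w}$ at
$\{\sigma_M:M\in\add B_{v,w}\}$ is isomorphic to $\CC[\widetilde{C_{v,w}}]$.
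\end{Corollary}

\begin{proof}
The first claim follows from Proposition \ref{key}(b) and the additivity of rank.
Since $P\in\add B_{v,w}$ and $\sigma_P=\Delta_I$, we may begin by inverting
$\Delta_I$. By Theorem \ref{main} the result is
$\mathcal S_{v,w}[\Delta_I^{\pm1}]$. Inverting the remaining $\sigma_M$ amounts to
inverting $\varphi_Y$ for all projective $Y\in\cC_{v,w}$. This gives
$\CC[C_{v,w}][\Delta_I^{\pm1}]$.
\end{proof}

\end{document}
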